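\documentclass{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ad}{\operatorname{ad}}

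\title[Coexpansion on average along a subbundle]{Conservative Diffeomorphisms Coexpanding on Average\\ along a Subbundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
DeWitt and Dolgopyat obtained an essential spectral gap for smooth conservative IID systems under which every covector grows on average. We prove that growth is needed only along an invariant bracket generating subbundle. This weaker condition is necessary and sufficient for exponential decay in mean square on the associated Sobolev spaces of small negative index. The maps need only be $C^1$, and they need not be independent, identically distributed, or confined to a compact set. The result is false for bi-Lipschitz maps.

As an application, random diffeomorphisms preserving a contact form, which are never coexpanding on average, mix exponentially as soon as they expand the contact distribution on average.
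\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview of the main results}
This paper is about the hypotheses under which a conservative random system has a spectral gap. Let $M$ be a closed connected Riemannian manifold, and let $\mu$ be a compactly supported probability measure on $\Diff^\infty_{\vol}(M)$. DeWitt and Dolgopyat \cite[Thm.~1.1]{DD} showed that if $\mu$ expands all covectors on average, then the generator
$(\cG\phi)(x)=\int\phi(fx)\,d\mu(f)$
has essential spectral radius less than $1$ on $H^s(M)$ for small $s>0$. Their hypothesis is a kind of ellipticity. We show that a hypoelliptic version of it suffices.

Fix a smooth subbundle $E\subseteq TM$ of rank $k\ge1$. The case $E=TM$ is allowed. We say that $E$ has \emph{finite type} if its sections and their iterated Lie brackets span a finitely generated $C^\infty(M)$-module. Integrable subbundles have finite type. So do \emph{bracket generating} ones, for which these vector fields span $TM$.

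Let $\Diff^1_{\vol}(M,E)$ be the group of $C^1$ diffeomorphisms that preserve both the volume and $E$. For such a map and $\xi\in E_x^*$, put
\[
\hat f\xi=\xi\circ(D_xf|E)^{-1}\in E^*_{fx},\qquad
\kappa(f)=\max\big(\|Df|E\|_\infty,\|Df^{-1}|E\|_\infty\big).
\]
A \emph{random system} is any sequence $(f_n)_{n\ge1}$ of random elements of this group, adapted to a filtration $(\cF_n)_{n\ge0}$. Write $F_{m,n}=f_{m+n}\circ\dots\circ f_{m+1}$. The symbols $\PP_m$ and $\EE_m$ refer to the regular conditional law of the sequence given $\cF_m$. Inequalities involving them are required to hold almost surely, with nonrandom constants that do not depend on $m$.

The system is \emph{tame} if for every $\delta>0$ there is a compact set $\mathcal K\subset \Diff^1_{\vol}(M,E)$ with $\PP_m(f_{m+1}\notin\mathcal K)\le\delta$, and if there are $\beta\in(0,1)$ and $B\ge1$ with
\begin{equation}\label{eq:moment}
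\EE_m\,\kappa(f_{m+1})^{2\beta}\le e^{\beta B}.
\end{equation}
For IID maps the first requirement is automatic. The system is \emph{coexpanding on average along $E$} if there are $n_0\in\mathbb N$ and $\lambda>0$ such that
\begin{equation}\label{eq:coexp}
\EE_m\ln|\hat F_{m,n_0}\xi|\ge\lambda\qquad\text{for every unit }\xi\in E^*.
\end{equation}
For $E=TM$ and IID maps this is the hypothesis of \cite{DD}. In general, \eqref{eq:coexp} asks nothing of the covectors that vanish on $E$.

Let $d_E\phi=d\phi|_E$, and let $L=d_E^*d_E$ be the Laplacian along $E$. Denote by $H^s_E$ the Sobolev space with norm $\|\phi\|_s=\|(1+L)^{s/2}\phi\|_{L^2}$, and put $\cH=(\ker L)^\perp\subset L^2(M)$. Our main theorem characterizes exponential decay in these norms.

\begin{theorem}\label{thm:main}
Suppose that $E$ has finite type. For a tame random system in $\Diff^1_{\vol}(M,E)$ the following are equivalent.
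\begin{enumerate}
\item[(a)] The system is coexpanding on average along $E$, and $L\ge c$ on $\cH$ for some $c>0$.
\item[(b)] For every sufficiently small $s>0$ there are $C$ and $\theta<1$ such that
\begin{equation}\label{eq:decay}
\EE_m\big\|\phi\circ F_{m,n}^{-1}\big\|_{-s}^2\le C\theta^n\|\phi\|_{-s}^2\qquad\text{for all }\phi\in\cH,\ n\ge0.
\end{equation}
\item[(c)] An estimate of the form \eqref{eq:decay} holds for some $s\in(0,1)$.
\end{enumerate}
If $E$ is bracket generating, then $\cH$ is the space of functions of zero mean, and the second condition in (a) is automatic.
\end{theorem}

We say that $\cG$ has a \emph{spectral gap} on a space if its spectral radius on the elements of zero mean is less than $1$. Taking $E=TM$ in part (b) below recovers \cite[Thm.~1.1]{DD} on connected manifolds.

\begin{corollary}\label{cor:gap}
Let $E$ be bracket generating.
\begin{enumerate}
\item[(a)] A tame system that is coexpanding on average along $E$ has quenched exponential mixing. That is, for each $\sigma>0$ there are $\theta<1$ and an almost surely finite $C(\omega)$ such that, for all $n$ and all $\phi,\psi\in H^\sigma(M)$ of zero mean,
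\[
\Big|\int\phi\cdot(\psi\circ F_{0,n})\Big|\le C(\omega)\theta^n\|\phi\|_{H^\sigma}\|\psi\|_{H^\sigma}.
\]
\item[(b)] Let $\mu$ be a probability measure on $\Diff^1_{\vol}(M,E)$ for which some positive power of $\kappa$ is integrable. If $\mu$ is coexpanding on average along $E$, then $\cG$ has a spectral gap on $H^s_E$ for small $s>0$. If instead the law $\mu^{-1}$ of the inverse has this property, the gap holds on $H_E^{-s}$.
\item[(c)] If both $\mu$ and $\mu^{-1}$ in (b) are coexpanding on average along $E$, then $\cG$ has a spectral gap on $L^2(M)$. For compactly supported $\mu$ it then has one on the ordinary spaces $H^s(M)$ with $|s|$ small.
\end{enumerate}
\end{corollary}

Contact geometry supplies a natural class of systems to which \cite{DD} never applies, since an invariant contact form is a field of covectors that do not grow.

\begin{corollary}\label{cor:contact}
Let $\alpha$ be a smooth contact form on $M$, and equip $M$ with the contact volume. Consider a tame random system of $C^1$ diffeomorphisms preserving $\alpha$. Suppose that for some $n_0$ and $\lambda>0$ we have $\EE_m\ln|DF_{m,n_0}v|\ge\lambda$ for all unit $v\in\ker\alpha$. Then \eqref{eq:decay} holds with $E=\ker\alpha$ for small $s>0$, and the system has quenched exponential mixing.
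\end{corollary}

When $E=TM$ we also determine which indices $s$ work.

\begin{theorem}\label{thm:range}
Consider a tame system with $E=TM$, and let $0<s<\beta$. (If the derivatives are uniformly bounded, this allows every $s\in(0,1)$.) Then \eqref{eq:decay} holds for this $s$ if and only if there are $n$ and $\eta<1$ such that
$\EE_m|\hat F_{m,n}\xi|^{-2s}\le\eta$ for every unit covector $\xi$.
\end{theorem}

\begin{remark}
The class $C^1$ cannot be enlarged to bi-Lipschitz maps, even for the essential spectral gap; see Proposition~\ref{prop:lip}. Our proof is not effective, and we do not find the full range of $s$ when $E\neq TM$. We also do not treat invariant subbundles that are merely continuous, or smooth ones of infinite type.
\end{remark}

\subsection{Related results}

\subsubsection{Coexpanding systems}
After \cite{DD}, DeWitt, Dolgopyat and Zhang \cite{DDZ} proved ergodicity and a true spectral gap for IID systems with a codimension one hyperbolicity gap. That condition implies coexpansion on all of $T^*M$. They also report that \cite[Thm.~1.1]{DD} extends to maps with H\"older derivative. Mean square decay in negative Sobolev norms was obtained, under additional hypotheses and with Markov driving allowed, by Bedrossian, Flynn and Punshon-Smith \cite{BFPS}. Quenched mixing on surfaces is treated in \cite{DD24}. Criteria for coexpansion of $C^1$ maps are given in \cite{BNM}, and the spectral gap is used to study stationary measures in \cite{BZ}.

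\subsubsection{Neutral directions}
For deterministic systems it is well known that non-integrability can compensate for a neutral direction. Corollary~\ref{cor:contact} is a random counterpart of the results of Liverani on contact Anosov flows \cite{Liv} and of Faure and Tsujii on prequantum Anosov maps \cite{FT}. It assumes no uniform hyperbolicity. For groups of affine maps of nilmanifolds, the spectral gap on $L^2$ was characterized by Bekka and Guivarc'h \cite{BG} using representation theory.

\subsection{Comments on the proof}
The argument of \cite{DD} compares operators by comparing their principal symbols. For $E\ne TM$ this is not available: the symbol of $L$ vanishes on the annihilator of $E$, and near that set the derivatives along $E$ do not commute even to leading order.

We compare resolvents instead. These are monotone in the metric, so a continuous metric may be replaced by a smaller smooth one. This is why $C^1$ maps suffice. At small times, the flows tangent to $E$ act approximately as a free nilpotent group, an idea that goes back to H\"ormander \cite{Hor} and Rothschild--Stein \cite{RS}. In a unitary representation of such a group, the projections onto the vectors fixed by one-parameter subgroups commute (Lemma~\ref{lem:commute}). This fact, a relative of the Mautner phenomenon \cite{Moore} and of \cite{Lei}, takes the place of the symbol calculus. It yields the two inequalities of Proposition~\ref{prop:compare}, whose constants do not depend on how distorted the metrics are.

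From these we build an operator $A=\ln L+O(1)$ whose expected value increases at a definite rate, with no compact error. This is a positive commutator estimate in the spirit of Mourre \cite{Mou}. The same $A$ serves for all conditional laws, so independence plays no role.

\section{Background}

Throughout, $\|\cdot\|$ is the $L^2$ norm, and inequalities between self-adjoint operators are meant in the sense of quadratic forms.

\subsection{Laplacians along $E$}
By a \emph{metric} we mean a continuous field $G$ of positive definite quadratic forms on $E^*$. The reference metric is $G_0(\xi)=|\xi|^2$. The energy $Q_G(\phi)=\int G(d_E\phi)$, defined on $C^1(M)$, is closable. Its closure has domain $H^1_E$, in which $C^\infty(M)$ is dense. Let $L_G$ be the associated self-adjoint operator, so that $L=L_{G_0}$. Put
\[
\Psi(G)=1-(1+L_G)^{-1},\qquad \Psi(0)=0 .
\]
Then $0\le\Psi(G)\le1$, and
\begin{equation}\label{eq:var}
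\langle\Psi(G)\phi,\phi\rangle=\min_{\psi\in H^1_E}\big(\|\phi-\psi\|^2+Q_G(\psi)\big).
\end{equation}
Thus $G'\le G$ implies $\Psi(G')\le\Psi(G)$. By the L\"owner--Heinz inequality it also implies $(1+L_G)^{-s}\le(1+L_{G'})^{-s}$ for $0<s<1$.

\subsection{The pushforward}
For $f\in\Diff^1_{\vol}(M,E)$ let $U_f\phi=\phi\circ f^{-1}$ and $G_f(\xi)=|\hat f\xi|^2$. The operator $U_f$ is unitary, and the chain rule gives
\begin{equation}\label{eq:push}
U_f^*LU_f=L_{G_f},\qquad \kappa(f)^{-2}G_0\le G_f\le\kappa(f)^2G_0 .
\end{equation}
Hence $U_f$ preserves $\ker L$ and $\cH$. By duality and interpolation its norm on $H_E^s$ is at most $\kappa(f)^{|s|}$ for $|s|\le1$. Since $\kappa$ is submultiplicative, \eqref{eq:moment} gives
\begin{equation}\label{eq:momentn}
\EE_m\,\kappa(F_{m,n})^{2\beta}\le e^{\beta Bn}.
\end{equation}

\subsection{Bounded generation}\label{ss:chow}
We use the following standard form of Chow's theorem. If $V_1,\dots,V_q$ generate the Lie algebra of a connected Lie group, then all elements of a given compact subset are products of a bounded number of factors $\exp(uV_i)$ with $|u|\le1$.

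\subsection{Ultrapowers}\label{ss:ultra}
Fix a nonprincipal ultrafilter on $\mathbb N$. Let $\bH$ be the Hilbert space of bounded sequences $(\phi_\nu)$ in $L^2(M)$, with norm the ultralimit of $\|\phi_\nu\|$, modulo sequences of norm zero. A bounded sequence of operators on $L^2(M)$ defines an operator on $\bH$.

\section{Coexpansion along a subbundle}

In this section the system is tame, and $G=G_{F_{m,n}}$ is distributed according to $\PP_m$. We first show that a bounded number of independent copies of $G$ expand, between them, all covectors at a given point.

\begin{lemma}\label{lem:span}
Assume \eqref{eq:coexp}. There are $a\in(0,1)$ and $p\in\mathbb N$ with the following property. If $G_1,\dots,G_p$ are independent copies of $G$ and $x\in M$, then
\[
G_1+\dots+G_p\ge2e^{2an}G_0\quad\text{at }x
\]
with probability tending to $1$ as $n\to\infty$, uniformly in $x$ and in the conditional law.
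\end{lemma}

\begin{proof}
The inequality $e^{-z}\le1-z+z^2e^{|z|}$, together with \eqref{eq:coexp} and \eqref{eq:momentn}, gives
\[
\EE_m|\hat F_{m,n_0}\xi|^{-2\gamma}\le1-2\gamma\lambda+C\gamma^2<1
\]
for a small $\gamma>0$ and all unit $\xi$. Conditioning successively, we get $\EE_mG(\xi)^{-\gamma}\le Ce^{-cn}$. By Markov's inequality there are $a\in(0,1)$ and $c'>0$ with
$\PP_m(G(\xi)\le e^{3an})\le e^{-c'n}$ for large $n$.

Take an $e^{-Bn}$-net in the unit sphere of $E^*_x$ with at most $Ce^{kBn}$ points, and let $p>kB/c'$. With probability tending to $1$, each point $\xi$ of the net satisfies $G_j(\xi)>e^{3an}$ for some $j\le p$. By \eqref{eq:momentn}, with probability tending to $1$ all the norms $\sqrt{G_j}$ are $e^{Bn}$-Lipschitz on $E_x^*$. On both events, $\max_j G_j(\xi)\ge(e^{3an/2}-1)^2$ for every unit $\xi\in E_x^*$.
\end{proof}

\begin{lemma}\label{lem:smooth}
Given $n$ and $\delta\in(0,1)$, there are a finite set $\cS$ of smooth metrics and a measurable function $G'$ of $G$, with values in $\cS\cup\{0\}$, such that
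\[
G'\le G,\qquad \PP_m(G'=0)\le\delta,\qquad G'\ge(1-\delta)G\ \text{ whenever }G'\ne0 .
\]
The set $\cS$ does not depend on $m$ or on the conditional law.
\end{lemma}

\begin{proof}
By tameness, $G$ lies with probability at least $1-\delta$ in a fixed set of metrics that is compact in the uniform topology. The open sets $\{G:(1-\delta)G<G'<G\}$, with $G'$ smooth, cover it. Take a finite subcover, and set $G'=0$ outside its union.
\end{proof}

The next lemma gives the necessity statements.

\begin{lemma}\label{lem:nec}
If \eqref{eq:decay} holds for some $s\in(0,1)$, then $L\ge c>0$ on $\cH$, and $\EE_mG(\xi)^{-s}\le C\theta^n$ for all unit $\xi\in E^*$.
\end{lemma}

\begin{proof}
Write $U=U_{F_{m,n}}$. For a unit vector $\phi\in H^1_E$, Jensen's inequality for the spectral measure gives $\|U\phi\|^2_{-s}\ge(1+Q_G(\phi))^{-s}$. If $\cH$ contained unit vectors of arbitrarily small energy, Fatou's lemma would give $1\le C\theta^n$ for all $n$. This proves the first claim.

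Let $\xi\in E^*_x$ be a unit covector, and choose a smooth real function $\varphi$ with $d_E\varphi(x)=\xi$. Let $v_R$ be $e^{iR\varphi}$ times an $L^2$-normalized bump function of width $R^{-1/2}$ at $x$. As $R\to\infty$,
\[
\|Lv_R\|\sim R^2,\qquad \langle Lv_R,v_R\rangle\sim R^2,\qquad Q_G(v_R)\sim R^2G(\xi).
\]
Put $\phi_R=Lv_R\in\cH$. By Jensen's inequality $\|\phi_R\|_{-s}^2\le\|Lv_R\|^{2-s}\sim R^{4-2s}$, while
\[
\|U\phi_R\|_{-s}^2\ge\frac{\langle\phi_R,v_R\rangle^2}{\|Uv_R\|_s^2}\ge\frac{\langle\phi_R,v_R\rangle^2}{(1+Q_G(v_R))^s}\sim R^{4-2s}G(\xi)^{-s}.
\]
Apply Fatou's lemma to \eqref{eq:decay}.
\end{proof}

\section{Examples}

\subsection{Contact systems and dependent systems}

\begin{example}
Let $M$ be the quotient of $\R^3$ by the maps $(x,y,z)\mapsto(x+i,y+j,z+iy+l)$ with $i,j,l\in\mathbb Z$, and let $\alpha=dz-x\,dy$. For a smooth $1$-periodic function $\varphi$, the shears
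\[
(x,y,z)\mapsto(x+\varphi'(y),\,y,\,z+\varphi(y)),\qquad
(x,y,z)\mapsto(x,\,y+\varphi'(x),\,z+x\varphi'(x)-\varphi(x))
\]
descend to $M$ and preserve $\alpha$. Fix $\tau>0$. Let $\mu$ be the law of the composition of one shear of each kind, with $\varphi=\tau\cos2\pi(\cdot+t)$ and independent uniform phases $t$.

The induced system on $\mathbb T^2$ is the Pierrehumbert model, which is expanding on average \cite[\S4.1]{DD}. So is its inverse, which is the same model with $x$ and $y$ exchanged. The projection identifies the planes of $\ker\alpha$ equivariantly with the tangent planes of $\mathbb T^2$. By Corollary~\ref{cor:gap} and the proof of Corollary~\ref{cor:contact}, the system on $M$ has quenched exponential mixing and a spectral gap on $L^2(M)$. In particular, the twisted operators given by the Fourier modes in $z$ have a gap that is uniform in the mode.
\end{example}

\begin{example}
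Let $E$ be bracket generating. Suppose that $g_n$ is $\cF_n$-measurable and independent of $\cF_{n-1}$, with a compactly supported law $\mu$ satisfying $\int\ln|\hat g\xi|\,d\mu(g)\ge\lambda$ for all unit $\xi\in E^*$. Let $g_n'$ be an arbitrary $\cF_n$-measurable element of a fixed compact subset of $\Diff^1_{\vol}(M,E)$ on which $\ln\kappa<\lambda$. Then $f_n=g_n'\circ g_n$ is tame and coexpanding on average along $E$. So a controller who observes the noise and the transported function, and responds with $g_n'$, cannot prevent exponential mixing.
\end{example}

\subsection{Bi-Lipschitz maps}

\begin{proposition}\label{prop:lip}
There are area preserving bi-Lipschitz homeomorphisms $g_0,g_1,g_2$ of $\mathbb T^2$ such that
$\frac13\sum_i\ln|(D_xg_i^*)^{-1}\xi|\ge1$ for almost every $x$ and every unit covector $\xi$, and yet $1$ is an eigenvalue of infinite multiplicity of their generator on $H^s$ for $|s|<1/2$.
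\end{proposition}

\begin{proof}
Let $R$ be large. Choose a Lipschitz function $w$ on $[0,1]$ with $|w'|=R$ almost everywhere and $|w(r)|\le\min(r,1-r)$. Let $g$ be the map of $[-1,1]^2$ that slides each curve $\{\max(|x|,|y|)=r\}$ along itself by the arclength $w(r)$. It fixes the boundary. Almost everywhere its derivative is a shear along a coordinate axis, of size between $R-2$ and $R+2$, followed by a rotation. So $g$ is area preserving and bi-Lipschitz, and for unit $\xi$,
\[
|(Dg^*)^{-1}\xi|\ge\max\Big((R-2)\min(|\xi_1|,|\xi_2|)-1,\ \frac1{R+3}\Big).
\]
Cover almost all of $\mathbb T^2$ by infinitely many disjoint open discs. For each $i$, cover almost all of every disc by disjoint closed squares inside it, tilted by the angle $i\pi/6$. Let $g_i$ be a similar copy of $g$ on each square and the identity elsewhere. It is a uniform limit of uniformly bi-Lipschitz maps, so it is bi-Lipschitz.

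Each $\xi$ makes an angle of at least $\pi/12$ with both tilted axes for at least two values of $i$. Hence the average in the statement is at least $\frac13\ln R-C$. The indicators of the discs are invariant and belong to $H^s$ for $s<1/2$.
\end{proof}

\section{Comparing operators without symbols}

This section involves no dynamics. We assume that $E$ has finite type, and prove the following.

\begin{proposition}\label{prop:compare}
Let $1\le p\le J$. There are constants $C_p=C_p(E)$ and $T=T(E,p,J)\ge1$ such that the following hold for all smooth metrics $G_*,G_1,\dots,G_J$ and all sufficiently small $t>0$. Only the threshold for $t$ depends on the metrics.
\begin{enumerate}
\item[(a)] $\displaystyle\Psi\big(t(G_1+\dots+G_p)\big)\le C_p\sum_{j=1}^p\Psi(tG_j)$.
\item[(b)] If $\sum_{j\in I}G_j\ge TG_*$ for every $I\subseteq\{1,\dots,J\}$ with $|I|=p$, then
\[
\frac1J\sum_{j=1}^J\Psi(tG_j)\ge\Psi(tG_*)-\frac pJ .
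\]
\end{enumerate}
\end{proposition}

\subsection{Flows at small times}
Embed $E$ isometrically in a trivial bundle and project the standard basis to $E$. This gives smooth sections $\bX=(X_1,\dots,X_{q_0})$ with $G_0(\xi)=\sum\xi(X_i)^2$. Applying a smooth automorphism of $E$ to $\bX$, we can write any smooth metric as $\sum\xi(Y_i)^2$ with $q_0$ sections $Y_i$. We then say that these sections \emph{represent} the metric.

Let $\cV$ be the module in the definition of finite type. It is closed under brackets. It is generated by a finite family $\bZ=(Z_i)$ of iterated brackets of the $X_i$, of lengths between $1$ and some $r_0$.

For a vector field $V$, let $e^V$ denote composition with its time one map. For a family $\bY=(Y_1,\dots,Y_q)$ in $\cV$, put $\|\bY\psi\|^2=\sum\|Y_i\psi\|^2$ and
\[
K_\bY(\eps,\phi)=\inf_{\psi\in C^\infty}\big(\|\phi-\psi\|^2+\eps^2\|\bY\psi\|^2\big)^{1/2},\qquad
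\Omega_\bY(\eps,\phi)=\max_i\sup_{|u|\le\eps}\|e^{uY_i}\phi-\phi\|.
\]
Both are seminorms in $\phi$, bounded by $3\|\phi\|$ for small $\eps$. If $\bY$ represents $G$, then
$K_\bY(\eps,\phi)^2=\langle\Psi(\eps^2G)\phi,\phi\rangle$ by \eqref{eq:var}. For small $\eps$ we have $\Omega_\bY(\eps,\phi)\le3\|\phi-\psi\|+2\eps\|\bY\psi\|$ for all $\psi$, and so
\begin{equation}\label{eq:easy}
\Omega_\bY(\eps,\phi)\le4K_\bY(\eps,\phi).
\end{equation}

Let $\mf n$ be the free nilpotent Lie algebra of step $r$ on generators $\mathsf y_1,\dots,\mathsf y_q$, and let $N$ be its simply connected group. Let $\iota\colon\mf n\to\cV$ be the linear map that sends a bracket of length at most $r$ in the $\mathsf y_i$ to the same bracket in the $\eps Y_i$. Define $\pi(\exp\mathsf x)=e^{\iota\mathsf x}$.

\begin{lemma}\label{lem:nil}
Let $D\subset N$ be compact. There is $C=C(q,r,D)$, independent of $\bY$, such that for $\eps\le\eps_0(\bY,r,D)$, all $g,g'\in D$ and all $\phi\in L^2$,
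\begin{align}
\|\pi(g)\pi(g')\phi-\pi(gg')\phi\|+K_\bZ(\eps^r,\pi(g)\phi)&\le CK_\bZ(\eps^r,\phi),\label{eq:hom}\\
\|\pi(g)\phi-\phi\|+K_\bY(\eps,\phi)&\le C\Omega_\bY(\eps,\phi)+CK_\bZ(\eps^r,\phi).\label{eq:hard}
\end{align}
\end{lemma}

\begin{proof}
All terms are seminorms in $\phi$, bounded for small $\eps$ by an absolute constant times $\|\phi\|$. So it suffices to prove the estimates for smooth $\phi$, with $\eps^r\|\bZ\phi\|$ in place of $K_\bZ(\eps^r,\phi)$ on the right. Constants in $O(\cdot)$ may depend on $\bY$. For vector fields, $O(\eps^j)$ denotes a combination of the $Z_i$ with coefficients of that size. Elements of $N$ and $\mf n$ range over compact sets.

Let $V=\iota\mathsf w$. Then $[V,Z_i]=\sum c_{ij}Z_j$ with $c_{ij}=O(\eps)$. The fields $Z_i(\tau)=e^{\tau V}Z_ie^{-\tau V}$ solve, at each point, the linear equation $\dot Z_i(\tau)=\sum(e^{\tau V}c_{ij})Z_j(\tau)$. Hence $Z_i(\tau)=Z_i+O(\eps)$ for $|\tau|\le1$. In particular $\|\bZ\pi(g)\phi\|\le2\|\bZ\phi\|$ for small $\eps$, which bounds the second term in \eqref{eq:hom}.

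Next, write $\exp(u\mathsf x)g'=\exp\mathsf w_u$ and $V_u=\iota\mathsf w_u$. The formula for the derivative of the exponential gives
\[
\mathsf x=\int_0^1e^{\tau\ad\mathsf w_u}\dot{\mathsf w}_u\,d\tau,\qquad
\frac d{du}e^{V_u}=\Big(\int_0^1e^{\tau V_u}\dot V_ue^{-\tau V_u}\,d\tau\Big)e^{V_u}.
\]
Expand both integrands in $\tau$ up to order $r-1$. The first has no remainder. The remainder of the second is an integral of conjugates of $(\ad V_u)^r\dot V_u$, so it is $O(\eps^{r+1})$. Also $\iota$ respects iterated brackets up to $O(\eps^{r+1})$. Therefore
\begin{equation}\label{eq:deriv}
\frac d{du}\pi(\exp(u\mathsf x)g')=\big(\iota\mathsf x+O(\eps^{r+1})\big)\,\pi(\exp(u\mathsf x)g').
\end{equation}
Integrating the derivative of $e^{-u\iota\mathsf x}\pi(\exp(u\mathsf x)g')\phi$ over $[0,1]$, with $g=\exp \mathsf x$, we obtain
\[
\|\pi(g)\pi(g')\phi-\pi(gg')\phi\|=O(\eps^{r+1})\|\bZ\phi\|\le\eps^r\|\bZ\phi\| .
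\]
This proves \eqref{eq:hom}.

By \S\ref{ss:chow}, $g$ is a product of a bounded number of factors $\exp(u\mathsf y_i)$ with $|u|\le1$. The bound depends only on $q$, $r$ and $D$. Telescoping and using \eqref{eq:hom} gives the estimate for $\|\pi(g)\phi-\phi\|$.

Finally, fix $\chi\in C_c^\infty(N)$ with Haar integral $1$, and put $\psi=\int\chi(g)\pi(g)\phi\,dg$. By \eqref{eq:deriv} at $u=0$,
\[
\psi-\phi=\int\chi(g)(\pi(g)\phi-\phi)\,dg,\qquad
\eps Y_i\psi=\int\chi_i(g)(\pi(g)\phi-\phi)\,dg+O(\eps^{r+1})\|\bZ\phi\| ,
\]
where the error is measured in $L^2$. Here $\chi_i(g)=\frac d{du}\big|_{u=0}\chi(\exp(-u\mathsf y_i)g)$, which has integral zero. The previous paragraph, applied on the support of $\chi$, now bounds $K_\bY(\eps,\phi)$.
\end{proof}

The following subelliptic estimate is proved by the absorption argument of \cite{Hor}.

\begin{lemma}\label{lem:sub}
For small $\rho$ and all $\psi\in H^1_E$ we have $K_\bZ(\rho,\psi)\le C\rho^{1/r_0}\|\bX\psi\|$. Consequently, for each metric $G$ and all sufficiently small $\eps$,
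\begin{equation}\label{eq:sub}
K_\bZ(\eps^{2r_0},\phi)^2\le2\langle\Psi(\eps^2G)\phi,\phi\rangle\qquad(\phi\in L^2).
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $\psi$ is smooth. Apply \eqref{eq:hard} to the family $\bZ$ with $r=2$. This gives
\[
K_\bZ(\rho,\psi)\le C\Omega_\bZ(\rho,\psi)+CK_\bZ(\rho^2,\psi).
\]
Now apply it to $\bX$ with $r=2r_0$ and $\eps=\rho^{1/r_0}$. For $|u|\le\rho$, the operator $e^{uZ_i}$ equals $\pi(g)$ with $g$ in a fixed compact set. Using \eqref{eq:easy}, we get
\[
\Omega_\bZ(\rho,\psi)\le C\rho^{1/r_0}\|\bX\psi\|+CK_\bZ(\rho^2,\psi).
\]
The number $S=\sup_{\rho\le\rho_0}\rho^{-1/r_0}K_\bZ(\rho,\psi)$ is finite because $\psi$ is smooth. The two inequalities give $S\le C\|\bX\psi\|+C\rho_0^{1/r_0}S$, and the first claim follows by taking $\rho_0$ small.

For small $\eps$ we deduce
$K_\bZ(\eps^{2r_0},\phi)\le\|\phi-\psi\|+C\eps^2\|\bX\psi\|\le\|\phi-\psi\|+\eps Q_G(\psi)^{1/2}$. This gives \eqref{eq:sub} by \eqref{eq:var}.
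\end{proof}

From now on $r=2r_0$.

\begin{proof}[Proof of Proposition~\ref{prop:compare}(a)]
Let $t=\eps^2$. Let $\bY_j$ represent $G_j$, and let $\bY$ be the union of $\bY_1,\dots,\bY_p$. By \eqref{eq:hard}, \eqref{eq:easy} and \eqref{eq:sub},
\[
K_\bY(\eps,\phi)\le C\max_j\Omega_{\bY_j}(\eps,\phi)+CK_\bZ(\eps^r,\phi)\le C\max_jK_{\bY_j}(\eps,\phi),
\]
with $C$ depending only on $pq_0$ and $r$. Square this inequality.
\end{proof}

\subsection{Commuting projections}
Let $\hat N$ be the group of bounded sequences in $N$. It contains $N$ as the constant sequences. Consider any unitary representation of $\hat N$, with no continuity assumed. For a subalgebra $\mf h\subseteq\mf n$, let $P_{\mf h}$ be the orthogonal projection onto the vectors fixed by all bounded sequences in $\exp\mf h$. Write $P_{\mathsf x}$ when $\mf h=\R\mathsf x$.

\begin{lemma}\label{lem:commute}
The projections $P_{\mathsf x}$, $\mathsf x\in\mf n$, commute.
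\end{lemma}

\begin{proof}
We use two observations. First, by \S\ref{ss:chow}, the range of $P_{\mf h}$ is the intersection of the ranges of the $P_{\mathsf x}$ over any finite set of generators of $\mf h$. Second, if $\mathsf y$ normalizes $\mf h$, then $P_{\mf h}$ commutes with the action of the bounded sequences in $\exp\R\mathsf y$, and hence with $P_{\mathsf y}$.

Let $\mf g$ be the algebra generated by $\mathsf x$ and $\mathsf y$. We induct on its step $c$. The abelian case follows from the second observation. Suppose $c\ge2$. Then the ideal $\mf i=\R\mathsf x+[\mf g,\mf g]$ has step less than $c$, and it is generated as a Lie algebra by the elements $(\ad\mathsf y)^i\mathsf x$, $0\le i<c$.

Put $\mathsf x_j=e^{j\ad\mathsf y}\mathsf x\in\mf i$ for $j\ge0$. By induction the $P_{\mathsf x_j}$ commute. Since $\mathsf x_j$ is a polynomial in $j$ of degree less than $c$, any $c$ of the $\mathsf x_j$ with distinct indices generate $\mf i$. So the product of any $c$ of the commuting projections $P_{\mathsf x_j}-P_{\mf i}$ vanishes, and
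\[
\sum_{j\ge0}\|(P_{\mathsf x_j}-P_{\mf i})v\|^2\le(c-1)\|v\|^2 .
\]
The $j$th projection is the conjugate of the zeroth by $\exp(j\mathsf y)$. If $v$ is in the range of $P_{\mathsf y}$, all terms of the series are therefore equal, and so they vanish. Hence $P_{\mathsf x}P_{\mathsf y}=P_{\mf i}P_{\mathsf y}$. This operator is self-adjoint by the second observation, so $P_{\mathsf x}$ and $P_{\mathsf y}$ commute.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:compare}(b)]
Suppose the statement fails for every $T=\nu\in\mathbb N$. For each $\nu$ we then have metrics $G_*,G_1,\dots,G_J$, an arbitrarily small $t=\eps^2$, and a unit vector $\phi_\nu$ on which the inequality fails. We suppress the dependence of the metrics and of $\eps$ on $\nu$.

Let $\bY_j$ represent $\nu^{-1}G_j$, and let $\pi_\nu$ be the map $\pi$ built from the union of the $\bY_j$. The group $N$ does not depend on $\nu$. Fix an exhaustion of $N$ by compact balls $D_\nu$. Choose $\eps$ so small that:
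\begin{itemize}
\item \eqref{eq:hom} holds on each of $D_1,\dots,D_\nu$;
\item for $g\in D_\nu$, the diffeomorphism defining $\pi_\nu(g)$ has Jacobian within $1/\nu$ of $1$;
\item \eqref{eq:easy} and the bound on $K_\bY$ in \eqref{eq:hard} hold for every union $\bY$ of some of the $\bY_j$;
\item \eqref{eq:sub} holds for each of the metrics $\nu^{-1}G_j$.
\end{itemize}

All limits below are taken along the ultrafilter of \S\ref{ss:ultra}. Let $\bH_0\subseteq\bH$ be the closed subspace of sequences $(v_\nu)$ with $K_\bZ(\eps^r,v_\nu)\to0$. By the first two conditions, the formula $(g_\nu)\cdot(v_\nu)=(\pi_\nu(g_\nu)v_\nu)$ defines a unitary representation of $\hat N$ on $\bH_0$.

Let $P_j$ be the orthogonal projection of $\bH$ onto the space of $(v_\nu)\in\bH_0$ with $\Omega_{\bY_j}(\eps,v_\nu)\to0$. On $\bH_0$ it is the product of the $P_{\mathsf y_i}$ over the generators belonging to $\bY_j$. By Lemma~\ref{lem:commute}, the $P_j$ commute. Let $R_j$ and $R_*$ be the operators on $\bH$ defined by $1-\Psi(tG_j)$ and $1-\Psi(tG_*)$.

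\emph{Step 1: $R_j\le P_j$.} Let $v=(v_\nu)$ be a unit vector and $\psi=R_jv$. Then
\[
\|\psi_\nu\|^2+tQ_{G_j}(\psi_\nu)=\langle\psi_\nu,v_\nu\rangle=O(1).
\]
Hence $K_{\bY_j}(\eps,\psi_\nu)^2=O(1/\nu)$. By \eqref{eq:easy} and \eqref{eq:sub}, $\psi$ lies in the range of $P_j$. Thus
$\langle\psi,v\rangle\le\|\psi\|\,\|P_jv\|\le\langle\psi,v\rangle^{1/2}\|P_jv\|$, which is the claim.

\emph{Step 2: if $|I|=p$, then $R_*$ is the identity on the range of $\prod_{j\in I}P_j$.} Let $v$ be in this range, and let $\bY$ be the union of the $\bY_j$ with $j\in I$. By \eqref{eq:hard}, $K_\bY(\eps,v_\nu)\to0$. The family $\bY$ represents $\nu^{-1}\sum_{j\in I}G_j\ge G_*$. Hence $\langle\Psi(tG_*)v_\nu,v_\nu\rangle\to0$, and so $R_*v=v$.

Let $P_*$ be the projection onto the span of the ranges in Step 2. Then $P_*\le R_*$. Since the $P_j$ commute, and the product of any $p$ of them vanishes on $\ker P_*$,
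\[
\frac1J\sum_jR_j\le\frac1J\sum_jP_j\le\frac{p-1}J+P_*\le\frac{p-1}J+R_* .
\]
But on the unit vector $(\phi_\nu)$ the left side exceeds $R_*$ by at least $p/J$. This is a contradiction.
\end{proof}

\section{Main estimates}

In this section $E$ has finite type, and the system is tame and satisfies condition (a) of Theorem~\ref{thm:main}. Let $a$ and $p$ be given by Lemma~\ref{lem:span}. Write
\[
G=G_{F_{m,n}},\qquad U=U_{F_{m,n}},\qquad h=an .
\]
We first compare the averaged resolvent of $L_G$ with that of $e^hL$. We then integrate this comparison over all scales, and finally exponentiate.

\begin{lemma}\label{lem:avg}
There is $c_0\in(0,1)$ with the following property. For every $\delta\in(0,1/4)$ and every sufficiently large $n$ there is $t_0>0$, independent of the conditional law, such that for $t\le t_0$,
\begin{align}
\EE_m\Psi(tG)&\ge c_0\Psi(te^hG_0),\label{eq:mult}\\
\EE_m\Psi(tG)&\ge\Psi(te^hG_0)-3\delta.\label{eq:add}
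\end{align}
\end{lemma}

\begin{proof}
Fix $J\ge p/\delta$, and let $T$ be given by Proposition~\ref{prop:compare}. Take $G'$ from Lemma~\ref{lem:smooth}, with $\delta/(2J)$ in place of $\delta$. Let $G_1',\dots,G_J'$ be independent copies of $G'$, and let $\EE$ denote expectation over this tuple. The tuple takes values in a fixed finite set, so all thresholds below are uniform.

Call $x\in M$ \emph{good} if no $G'_j$ is zero and $\sum_{j\in I}G'_j\ge e^{2h}G_0$ at $x$ whenever $|I|=p$. By Lemma~\ref{lem:span}, for large $n$ each $x$ is good with probability at least $1-\delta$.

If some $G'_j$ is zero, put $\chi_0=0$ and $G_*=0$. Otherwise choose a smooth $\chi_0\colon M\to[0,1]$ that equals $1$ at the good points and is supported where all these sums exceed $\frac12e^{2h}G_0$, and put
\[
G_*=(e^h\chi_0+\eta)G_0 .
\]
If $n$ is large and $\eta>0$ is small, then $\sum_{j\in I}G'_j\ge TG_*$ on all of $M$ whenever $|I|=p$. Since $G'\le G$, Proposition~\ref{prop:compare} gives, for small $t$,
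\begin{equation}\label{eq:star}
pC_p\,\EE_m\Psi(tG)\ge\EE\Psi(tG_*),\qquad \EE_m\Psi(tG)\ge\EE\Psi(tG_*)-\delta .
\end{equation}

It remains to bound $\EE\Psi(tG_*)$ from below. Let $\chi=\chi_0/\EE\chi_0$. Then $\EE\chi=1$ and $\chi\le\chi_0/(1-\delta)$, and $d\chi$ is bounded independently of the conditional law. Given $\phi$, let $\psi$ be the minimizer in \eqref{eq:var} for $tG_*$, with $\psi=0$ if $G_*=0$. Put $\bar\psi=\EE(\chi\psi)$. Since $\EE\,d\chi=0$,
\[
\bar\psi-\phi=\EE\big(\chi(\psi-\phi)\big),\qquad
d_E\bar\psi=\EE(\chi\,d_E\psi)+\EE\big((\psi-\phi)\,d_E\chi\big).
\]
Outcomes with $G_*=0$ do not contribute to these expectations. Apply Jensen's inequality pointwise with the weight $\chi$, and use $e^h\chi_0G_0\le G_*$. This gives
\[
\big(\|\bar\psi-\phi\|^2+te^hQ_{G_0}(\bar\psi)\big)^{1/2}
\le\big((1-\delta)^{-1/2}+O(\sqrt t)\big)\,\langle\EE\Psi(tG_*)\phi,\phi\rangle^{1/2}.
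\]
So $\EE\Psi(tG_*)\ge(1-2\delta)\Psi(te^hG_0)$ for small $t$. Together with \eqref{eq:star}, this proves the lemma with $c_0=1/(2pC_p)$, where we may assume $C_p\ge1$.
\end{proof}

We now restrict all operators to $\cH$. There $y=\ln L$ is bounded below by some $y_0\in\R$. Put
\[
\sigma(z)=\frac1{1+e^{-z}},\qquad W_u=\EE_m\Psi(e^{-u}G)=\EE_m\,U^*\sigma(y-u)U,\qquad u_0=\ln(1/t_0).
\]
Define $b>0$ by
\begin{equation}\label{eq:b}
c_0e^{bh}=2 .
\end{equation}
Note that $bh$ and $bn$ do not depend on $n$ or $\delta$. The error in \eqref{eq:add} is not integrable in $u$, so we first localize it.

\begin{lemma}\label{lem:loc}
There is $C_1$, independent of $\delta$ and $n$, such that for each $\delta$, all sufficiently large $n$ and all $u\ge u_0$,
\[
W_u\ge\sigma(y-u+h)-C_1\delta\,e^{-2b|y-u|}.
\]
\end{lemma}

\begin{proof}
We have $\sigma(z)\le e^{\beta z}$ and $1-\sigma(z)\le e^{-\beta z}$. So monotonicity of $\Psi$, \eqref{eq:push} and \eqref{eq:momentn} give
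\[
0\le W_u\le e^{\beta(Bn+(y-u))},\qquad 0\le1-W_u\le e^{\beta(Bn-(y-u))}.
\]
The same bounds hold with $\sigma(y-u+h)$ in place of $W_u$, because $0\le h\le Bn$.

Let $S=W_u-\sigma(y-u+h)$, and let $\Pi_i$ be the spectral projection of $y-u$ for $[i,i+1)$. An operator $0\le W\le1$ satisfies $W^2\le W$. Using the first bound for $i<0$ and the second for $i\ge0$, we get $\|S\Pi_i\|\le Ce^{\beta(Bn-|i|)/2}$. As $S$ is self-adjoint,
\[
\|\Pi_jS\Pi_i\|\le Ce^{\beta(Bn-l)/2},\qquad l=\max(|i|,|j|).
\]
Decompose $e^{b|y-u|}Se^{b|y-u|}$ into these blocks. By \eqref{eq:add}, $S\ge-3\delta$. So the blocks with $l\le2Bn$ together form an operator bounded below by $-3\delta e^{2b(2Bn+1)}\ge-C\delta$. The norms of the other blocks add up to at most
\[
\sum_{l>2Bn}Cl\,e^{2b(l+1)-\beta l/4}.
\]
This is less than $\delta$ for large $n$, since $b=O(1/n)$.
\end{proof}

\begin{proposition}\label{prop:drift}
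There are $n\in\mathbb N$, $c>0$ and a nonnegative function $A=A(y)$ of $L$, with $A-y$ bounded, such that
\[
\EE_m\langle AU\phi,U\phi\rangle\ge\langle A\phi,\phi\rangle+c\|\phi\|^2\qquad(\phi\in\cH\cap H^1_E).
\]
\end{proposition}

\begin{proof}
We choose first $\delta$ small, then $n$ large, and then $u_1\ge u_0+2h$ large. Put
\[
w(u)=\min\big(1,e^{b(u-u_1)}\big),\qquad A=\int_{u_0}^\infty w(u)\sigma(y-u)\,du .
\]
The integral over $[u_1,\infty)$ equals $\ln(1+e^{y-u_1})$. Hence $A-y$ is bounded on $[y_0,\infty)$.

We have $\EE_mU^*AU=\int_{u_0}^\infty w(u)W_u\,du$. Bound $W_u$ from below by \eqref{eq:mult} for $u<u_1$, and by Lemma~\ref{lem:loc} for $u\ge u_1$. Then substitute $v=u-h$. For $v<u_1-h$, the coefficient of $\sigma(y-v)$ is $c_0w(v+h)=2w(v)$, by \eqref{eq:b}. For $v\ge u_1-h$ it is $1\ge w(v)$. Also
$\int_{u_1}^\infty e^{-2b|y-u|}\,du\le w(y)^2/b$. Therefore
\begin{equation}\label{eq:gain}
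\EE_mU^*AU-A\ \ge\ \int_{u_0}^{u_1-h}w(v)\sigma(y-v)\,dv-\frac{C_1\delta}{b}\,w(y)^2 .
\end{equation}
The right side is a function of $y$ alone, and we bound it from below on $[y_0,\infty)$.

Suppose $y\ge u_0+h$. Keep only the interval of length $h$ ending at $\min(y,u_1-h)$. There $\sigma(y-v)\ge\frac12$ and $w(v)\ge e^{-2bh}w(y)$. So the integral is at least $\frac12he^{-2bh}w(y)$. Since $bh$ is a fixed constant, we may choose $\delta$ at the outset so that $C_1\delta\le\frac14bhe^{-2bh}$. The right side of \eqref{eq:gain} is then at least $\frac14he^{-2bh}w(u_0)$.

Suppose $y_0\le y\le u_0+h$. Keeping only $v\in[u_0,u_0+h]$, we see that the integral is at least $c_2e^{-bu_1}$. The subtracted term is at most $C_2e^{-2bu_1}$. The constants $c_2,C_2>0$ do not depend on $u_1$. For large $u_1$ the difference is therefore bounded below by a positive constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
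Assume (a). Take $n$, $c$ and $A$ from Proposition~\ref{prop:drift}, and let $\Lambda=e^{A/2}$. On $\cH$ this operator is comparable to $(1+L)^{1/2}$. Put $T_z=\Lambda^{-z}U\Lambda^z$. By \eqref{eq:push} and the three lines theorem,
\[
\|T_z\|\le\big(C\kappa(F_{m,n})\big)^{|\operatorname{Re}z|}\qquad(|\operatorname{Re}z|\le1).
\]
Let $\phi\in\cH$ be a unit vector with bounded spectral support. By \eqref{eq:momentn}, the function
$\Theta(z)=\EE_m\langle T_z\phi,T_{\bar z}\phi\rangle$
is holomorphic in $|z|<\beta$, with a bound independent of $\phi$ and of the conditional law. We have $\Theta(0)=1$ and
\[
\Theta'(0)=\langle A\phi,\phi\rangle-\EE_m\langle AU\phi,U\phi\rangle\le-c .
\]
Cauchy's estimates give $\Theta(s)\le1-cs+Cs^2\le1-cs/2$ for small $s>0$. By density,
\[
\EE_m\|\Lambda^{-s}U\phi\|^2\le(1-cs/2)\,\|\Lambda^{-s}\phi\|^2\qquad(\phi\in\cH).
\]
The operator $\Lambda$ is not random and does not depend on $m$. We may therefore iterate this inequality over consecutive blocks of $n$ steps. An incomplete last block is controlled by \eqref{eq:momentn}. Since $\|\Lambda^{-s}\phi\|$ is comparable to $\|\phi\|_{-s}$, this proves (b).

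Clearly (b) implies (c). Lemma~\ref{lem:nec} and Jensen's inequality show that (c) implies (a).

Finally, let $E$ be bracket generating. Then $\|\bZ\psi\|$ is comparable to $\|d\psi\|$. By Lemma~\ref{lem:sub}, the unit ball of $H^1_E$ lies arbitrarily close in $L^2$ to a bounded subset of $H^1(M)$. So it is precompact, and $L$ has discrete spectrum. If $L\phi=0$, the same lemma gives $K_\bZ(\rho,\phi)=0$, so $\phi$ is constant.
\end{proof}

\section{The range of Sobolev indices}

\begin{proof}[Proof of Theorem~\ref{thm:range}]
Necessity is contained in Lemma~\ref{lem:nec}. Conversely, let $n$ and $\eta$ be as in the statement. By Jensen's inequality the system is coexpanding on average. So \eqref{eq:decay} holds for some index $s'\in(0,s]$.

Let $G=G_{F_{m,n}}$, and take $G'$ from Lemma~\ref{lem:smooth} with $\delta$ small. Then
\[
\EE_m(1+L_G)^{-s}\le\EE_m\big[1_{G'\ne0}(1+L_{G'})^{-s}\big]+\EE_m\big[1_{G'=0}\,\kappa(F_{m,n})^{2s}\big](1+L)^{-s}.
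\]
The last coefficient is $O(\delta^{1-s/\beta})$ by H\"older's inequality.

For the first term we compare symbols, as in \cite{DD}. By \cite{See}, $(1+L_{G'})^{-s}$ is a classical pseudodifferential operator with principal symbol $G'(\xi)^{-s}$. Multiplying the first term on both sides by $(1+L)^{s/2}$ therefore gives an operator of order zero whose principal symbol is at most $(1-\delta)^{-s}\eta$. Its essential norm obeys the same bound. As the conditional law varies, these operators stay in a bounded subset of a finite dimensional space. Hence, if $\delta$ is small, there are $\eta'<1$ and a finite rank spectral projection $\Pi$ of $L$ such that
\begin{equation}\label{eq:high}
\EE_m\|U_{F_{m,n}}(1-\Pi)\phi\|_{-s}^2\le\eta'\|\phi\|_{-s}^2 .
\end{equation}

Let $U_1,U_2,\dots$ be the pushforwards by the consecutive blocks of $n$ steps after time $m$. For $\phi\in\cH$, put $\phi_0=\phi$ and $\phi_{j+1}=U_{j+1}(1-\Pi)\phi_j$. Then
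\[
U_l\cdots U_1\phi=\phi_l+\sum_{j<l}U_l\cdots U_{j+1}\Pi\phi_j .
\]
By \eqref{eq:high}, $\EE_m\|\phi_j\|_{-s}^2\le(\eta')^j\|\phi\|_{-s}^2$. The function $\Pi\phi_j$ is $\cF_{m+jn}$-measurable and has zero mean. It lies in a fixed finite dimensional space, on which all norms are equivalent. By the decay for the index $s'$, the $j$th term of the sum has mean square $H^{-s}$ norm at most $C\theta^{(l-j)n}(\eta')^j\|\phi\|^2_{-s}$. Minkowski's inequality now gives \eqref{eq:decay} along multiples of $n$, and \eqref{eq:momentn} covers the remaining times.
\end{proof}

\section{Back to the introduction}

It remains to deduce the two corollaries.

\begin{proof}[Proof of Corollary~\ref{cor:gap}]
(a) Let $d=\dim M$, and let $(e_j)$ be an orthonormal basis of the zero mean subspace $H_0^d$ of $H^d(M)$. Then $\sum\|e_j\|^2<\infty$. Also $\|\phi\|_{H^{-d}}\le C\|\phi\|_{-s}\le C\|\phi\|$. So \eqref{eq:decay} gives
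\[
\EE\|U_{F_{0,n}}\|^2_{H^d_0\to H^{-d}}\le\sum_j\EE\|U_{F_{0,n}}e_j\|^2_{H^{-d}}\le C\theta^n .
\]
By the Borel--Cantelli lemma these operator norms decay exponentially almost surely. Interpolating with the unitarity on $L^2$ gives the same conclusion for the norms from $H^\sigma_0$ to $H^{-\sigma}$.

(b) We have $(\cG^*)^n\phi=\EE\,U_{F_{0,n}}\phi$. By \eqref{eq:decay} and the triangle inequality, $\cG^*$ has a spectral gap on $H^{-s}_E$. By duality $\cG$ has one on $H^s_E$. The second statement follows because $\cG^*$ is the generator of $\mu^{-1}$.

(c) Interpolate the bounds for $\cG^n$ between the zero mean subspaces of $H_E^{s}$ and $H_E^{-s}$. This gives the gap on $L^2$. If $\mu$ has compact support, the norm of $\cG^n$ on $H^{\pm1}(M)$ grows at most exponentially. Interpolation with $L^2$ then gives the gap on $H^s(M)$ for small $|s|$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:contact}]
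The subbundle $E=\ker\alpha$ is bracket generating. The maps preserve $d\alpha$, and hence the contact volume. The isomorphism $v\mapsto d\alpha(v,\cdot)$ from $E$ to $E^*$ intertwines $Df$ with $\hat f$, and it changes norms by a bounded factor. So the hypothesis implies \eqref{eq:coexp}, with $n_0$ replaced by a large multiple. Now apply Theorem~\ref{thm:main} and Corollary~\ref{cor:gap}(a).
\end{proof}

\end{document}
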